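\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\SP}{\mathcal{P}}

\begin{document}

\title[Narrow Lagrangian 3-manifolds]{A short proof of Charette's theorem on narrow Lagrangian 3-manifolds and their quantum Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

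\begin{abstract}
Charette showed that orientable monotone Lagrangian 3-manifolds whose quantum homology vanishes for some local system fall into two classes, according to the parity of the first Betti number. For each class he described the triple intersection form, the superpotential and the quantum Reidemeister torsion. We give a short proof of the whole statement. The dichotomy and both torsion formulas are read off from the Leibniz rule on the minimal pearl complex. One triangular change of basis then carries the torsion back to the pearl complex, and shows that it is invariant in every dimension.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

When the quantum homology of a monotone Lagrangian $L$ vanishes, holomorphic discs have to cancel all of its singular homology. The cancellation is recorded by the spectral sequence of Oh \cite{Oh}, and it respects the intersection product, by work of Buhovsky \cite{Bu} and Biran--Cornea \cite{BC1}. One therefore expects constraints on the homology ring of $L$.

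For a closed oriented 3-manifold, this ring is determined over $\C$ by the triple intersection form $I$ on $H_2(L;\C)$. Topology alone allows any alternating integral 3-form, as Sullivan showed \cite{Su}. In contrast, a closed orientable monotone Lagrangian in $\C^3$ is a product $S^1\times\Sigma_g$ (Damian \cite{Da}, Evans--K\k{e}dra \cite{EK}). Charette \cite{Ch2} proved a dichotomy for $I$ in a general ambient manifold, assuming only that quantum homology vanishes for one local system. The purpose of this note is to simplify his proof.

Throughout, $(M,\omega)$ is a symplectic 6-manifold, closed or convex at infinity. The Lagrangian $L\subset M$ is closed, connected, oriented and monotone, has a fixed spin structure, and has minimal Maslov number $N_L=2$. Put $b=b_1(L;\Z)$. Fix Poincar\'e dual bases $e_1,\dots,e_b$ of $H_2(L;\Z)$ and $\bar e_1,\dots,\bar e_b$ of $H_1(L;\Z)/\tor$, to be used for all determinants. The statement involves the following objects.

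\subsubsection*{Representations and the superpotential: see \S\ref{sec:superpotential}}
A representation is a homomorphism $\varphi\colon H_1(L;\Z)/\tor\to\C^\times$. The coordinates $z_i=\varphi(\bar e_i)$ identify the set of representations with $(\C^\times)^b$. The superpotential $\SP$ is the Laurent polynomial on this torus that counts Maslov index two discs through a generic point of $L$, each weighted by the value of $\varphi$ on its boundary.

\subsubsection*{Quantum homology and torsion: see \S\ref{sec:setting}}
The twisted quantum homology $QH^\varphi(L)$ is the homology of a pearl complex, which depends on generic data $\Dcal$. We call $\varphi$ \emph{narrow} if $QH^\varphi(L)=0$, and \emph{wide} if $QH^\varphi(L)\cong H_*(L;\C)$. In the narrow case the pearl complex has a torsion $\tau_\varphi(L,\Dcal)\in\C^\times/\pm1$. Oh's spectral sequence $E^{*,\varphi}$ is then said to \emph{collapse at page $k$} if $E^{k,\varphi}=0$ and $E^{k-1,\varphi}\neq0$. The wide representations form a set $\Wcal_1$, on which the discriminant is
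\[
\Delta=(-1)^{b+1}z_1^2\cdots z_b^2\,\det\Big(\frac{\partial^2\SP}{\partial z_i\partial z_j}\Big).
\]

\subsubsection*{Discs with two and three marked points: see \S\ref{sec:ring}}
Let $A_\varphi\colon H_1(L;\C)\to H_2(L;\C)$ be the middle differential of $E^{1,\varphi}$. Its entries are the two-point open Gromov--Witten invariants of Maslov index two, weighted by $\varphi$. Let $Q_\varphi$ be the bilinear form on $H_2(L;\C)$ given by the coefficient of $[L]$ in the quantum product of the minimal pearl complex.

\subsection{Main result}
Let $\tor_{\mathrm{ev}}(L)$ and $\tor_{\mathrm{odd}}(L)$ be the torsion subgroups of the even and odd integral homology of $L$, and set
\[
T=\frac{|\tor_{\mathrm{ev}}(L)|}{|\tor_{\mathrm{odd}}(L)|}.
\]

\begin{mainthm}[Charette \cite{Ch2}]\label{thm:main}
Suppose that $L$ has a narrow representation $\varphi=(z_1,\dots,z_b)$. Then $\tau_\varphi(L)=\tau_\varphi(L,\Dcal)$ is independent of $\Dcal$, and the following holds.
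\begin{enumerate}
\item If $b$ is odd, then $E^{*,\varphi}$ collapses at page two and $\frac{\partial\SP}{\partial z_i}(\varphi)\ne0$ for some $i$. For every such $i$, the form $I(e_i,\cdot,\cdot)$ is symplectic on $H_2(L;\C)/\langle e_i\rangle$, and
\[
\tau_\varphi(L)=T\cdot\frac{\big(z_i\frac{\partial\SP}{\partial z_i}(\varphi)\big)^{b-3}}{\det I(e_i,\cdot,\cdot)|_{H_2/\langle e_i\rangle}}\in\C^\times/\pm1.
\]
When $b\geq3$, one also has $\Wcal_1=\Crit\SP$.
\item If $b$ is even, then $E^{*,\varphi}$ collapses at page three, $I=0$, $\SP$ is constant, and $\Delta$ vanishes on $\Wcal_1$. The map $A_\varphi$ is invertible. The form $Q_\varphi$ is symplectic and depends only on $\varphi$, hence so does its determinant, and
\[
\tau_\varphi(L)^b=T^b\cdot\frac{(\det A_\varphi)^{b-1}}{\det Q_\varphi}\in\C^\times/\pm1.
\]
\end{enumerate}
\end{mainthm}

\begin{cor}[\cite{Ch2}]\label{cor:main}
In case (1), if $L=L_1\#L_2$, then one of the summands is a rational homology sphere.
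\end{cor}

As in \cite{Ch2}, the parts that do not involve $\SP$ are proved over any field whose characteristic is not $2$ and does not divide $|\tor H_*(L;\Z)|$. From Floer theory we take only three results of Biran--Cornea, stated as (F1)--(F3) below. No result of \cite{Ch1,Ch2} is used. There are three steps.

\medskip
\noindent\textit{Step 1: The minimal complex.} In \S\ref{sec:ring} we draw four identities from the Leibniz rule. They give the dichotomy, the parity of $b$ and the torsion of the minimal complex at the same time.

\smallskip
\noindent\textit{Step 2: Invariance.} In \S\ref{sec:torinv} we show that the torsion of any pearl complex is $T$ times that of the minimal complex.

\smallskip
\noindent\textit{Step 3: The superpotential.} In \S\ref{sec:superpotential} we let $\varphi$ vary and conclude.

\subsection{Relation to earlier work}
The only previous proof we know is that of \cite{Ch2}. It treats the torsion separately on the two collapsing pages. For page two it relies on the main theorem of \cite{Ch1}. For page three it writes the pearl differential as two $5\times5$ block matrices, computes the associated determinants, and identifies one of them with a differential by constructing the second page from the filtration. Proposition \ref{prop:reduction} replaces all of this with one change of basis, in which the collapsing page plays no role. Computing a torsion from leading terms by triangularity is a classical device, see Milnor \cite{Mi}. It is applied to Floer complexes by Abouzaid--Kragh \cite{AK} and in \cite{Ch1}.

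The idea of applying the Leibniz rule to $H_2\otimes H_1$ is Charette's. Forms of identities \eqref{eq:cup} and \eqref{eq:quantum} below appear in \cite[\S\S3 and 5]{Ch2}, and his argument that $\SP$ is constant is the one we give. We get more out of the Leibniz rule. It yields the duality \eqref{eq:dual}, which \cite{Ch2} obtains from the divisor axiom. It shows directly that $A_\varphi$ is skew-symmetric, which is the reason why $b$ is even in case (2). It also gives $\Wcal_1=\Crit\SP$, without the criterion of \cite{BC2} for rings generated in codimension one.

\section{Definitions and setting}\label{sec:setting}

Until \S\ref{sec:superpotential}, $\F$ is a field of characteristic different from $2$ and not dividing $|\tor H_*(L;\Z)|$. The symbol $\varphi$ denotes any $\F^\times$-valued character of the group of disc classes. A representation of $H_1(L;\Z)$ gives such a character by evaluation on boundaries.

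\subsection{The torsion of a periodic complex}
Let $(C,d)$ be a finite-dimensional $\Z/2$-graded complex over $\F$. All bases and families of vectors will consist of even and odd vectors. For two bases $c,c'$ put
\[
[c'/c]=\frac{\det(c'_{\mathrm{ev}}/c_{\mathrm{ev}})}{\det(c'_{\mathrm{odd}}/c_{\mathrm{odd}})}\in\F^\times/\pm1,
\]
so that $[c''/c]=[c''/c'][c'/c]$. Call a family $S$ a \emph{half-basis} if $(S,dS)$ is a basis of $C$. A half-basis exists exactly when $C$ is acyclic: it is a lift of a basis of the boundaries. The torsion with respect to a preferred basis $c$ is then
\[
\tau(C,d)=[(S,dS)/c].
\]
It does not depend on $S$. This is the periodic form of Milnor's definition \cite{Mi} used in \cite{Ch1,Ch2}.

\subsection{The pearl complex and its minimal model}
Let $\Dcal=(f,\rho,J)$ be a generic triple formed by a Morse function, a metric and a compatible almost complex structure. The pearl complex $\Ccal^\varphi(\Dcal)$ of \cite{BC1,BC2} is the $\F$-vector space with basis $\Crit f$. ``Degree'' will mean Morse index, and we set the Novikov variable equal to $1$. The differential is $d=d_M+d_1+d_2$. Here $d_M$ is the Morse differential, and $d_k$ has degree $2k-1$ and counts pearly trajectories of Maslov index $2k$, weighted by $\varphi$. For narrow $\varphi$, the torsion of this complex in the basis $\Crit f$ is $\tau_\varphi(L,\Dcal)$. Filtering by powers of the Novikov variable gives $E^{*,\varphi}$. Its first page is
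\[
H=H_0\oplus H_1\oplus H_2\oplus H_3=H_*(L;\F),
\]
and its $k$-th differential has degree $2k-1$.

By the assumption on $\F$, the point class $p$, the $\bar e_j$, the $e_j$ and $[L]$ form a basis of $H$, which we take as the preferred one. The intersection product $a\cdot a'$ has degree $|a|+|a'|-3$ and unit $[L]$. It anticommutes on $H_2$. For $x,x',x''\in H_2$ and $y\in H_1$ we write
\[
x\cdot y=y\cdot x=\langle x,y\rangle\,p,\qquad I(x,x',x'')=\langle x'',x\cdot x'\rangle .
\]
We use the following facts from \cite[\S4.1]{BC1} and \cite[\S2.2.4 and Appendix A]{BC2}.

\begin{itemize}
\item[(F1)] There is a differential $\delta=\delta_1+\delta_2$ on $H$, with $\delta_k$ of degree $2k-1$, and for every generic $\Dcal$ there are quasi-isomorphisms
\[
\psi\colon(H,\delta)\to\Ccal^\varphi(\Dcal),\qquad \phi\colon\Ccal^\varphi(\Dcal)\to(H,\delta).
\]
Each has components of degrees $0$ and $2$ only. The components of degree $0$ are chain maps between $(H,0)$ and the Morse complex, and they induce the identity of $H_*(L;\F)$.
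\item[(F2)] The quantum product, transported to $H$ by such maps, has the form
\[
a\circ a'=a\cdot a'+\big(\text{terms of degrees }|a|+|a'|-3+2k,\ k\geq1\big),
\]
and satisfies
\begin{equation}\label{eq:leibniz}
\delta(a\circ a')=\delta a\circ a'+(-1)^{3-|a|}\,a\circ\delta a'.
\end{equation}
\end{itemize}

The complex $(H,\delta)$ is the \emph{minimal pearl complex}. That the maps in (F1) induce the identity, and not just some isomorphism, is a normalization. One arranges it for one triple by conjugating $\delta$, and for the others by composing with the comparison maps between pearl complexes. It follows from (F1) that $\psi$ identifies the spectral sequence of $(H,\delta)$ with $E^{*,\varphi}$ from the first page on. In particular, $\delta_1$ is the differential of $E^{1,\varphi}$.

\section{The homology ring and the torsion of the minimal complex}\label{sec:ring}

For degree reasons $\delta[L]=0$, and for $x\in H_2$ and $y\in H_1$ we can write
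\[
\delta x=w(x)[L],\qquad \delta y=Ay,\qquad \delta p=v+r[L].
\]
Here $w$ is a linear form on $H_2$, $A=A_\varphi\colon H_1\to H_2$, $v\in H_1$ and $r\in\F$. Set $w_i=w(e_i)$. The form $Q=Q_\varphi$ on $H_2$ is defined by $x\circ x'=x\cdot x'+Q(x,x')[L]$.

\begin{lem}\label{lem:identities}
For all $x\in H_2$ and $y\in H_1$,
\begin{align}
\langle x,v\rangle&=w(x),\label{eq:dual}\\
\langle Ay,y\rangle&=0,\label{eq:skew}\\
x\cdot Ay&=w(x)\,y-\langle x,y\rangle\,v.\label{eq:cup}
\end{align}
If $w=0$, then moreover
\begin{equation}\label{eq:quantum}
Q(x,Ay)=-r\,\langle x,y\rangle .
\end{equation}
\end{lem}

\begin{proof}
The terms of lowest degree in \eqref{eq:leibniz} say that $\delta_1$ obeys the same rule for the intersection product. Apply it to $x\cdot p=0$, to $y\cdot y=0$ and to $x\cdot y=\langle x,y\rangle p$. This gives
\[
0=w(x)p-x\cdot v,\qquad 0=2\,Ay\cdot y,\qquad \langle x,y\rangle v=w(x)y-x\cdot Ay,
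\]
which are the first three identities. If $w=0$, then $\delta$ kills $H_2$. Since $x\circ y\in\langle x,y\rangle p+H_2$, equation \eqref{eq:leibniz} becomes $\langle x,y\rangle\,\delta p=-x\circ Ay$. Take the coefficient of $[L]$.
\end{proof}

\begin{thm}\label{thm:minimal}
Let $\varphi$ be any character.
\begin{enumerate}
\item[(a)] Suppose $w_i\ne0$. Then $b$ is odd, the form $I_i=I(e_i,\cdot,\cdot)$ is symplectic on $H_2/\langle e_i\rangle$, $\varphi$ is narrow, $E^{*,\varphi}$ collapses at page two, and
\[
\tau(H,\delta)=w_i^{\,b-3}/\det I_i .
\]
\item[(b)] Suppose $w=0$ and $\varphi$ is narrow. Then $b$ is even, $I=0$, $A$ is invertible, and $E^{*,\varphi}$ collapses at page three. The form $Q$ is symplectic and depends only on $\varphi$, and
\[
\tau(H,\delta)=\det A/r,\qquad \det Q\,\det A=r^b .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $A_i$ be the map induced by $A$ from the span of the $\bar e_j$, $j\neq i$, to $H_2/\langle e_i\rangle$. For $j\ne i$, identity \eqref{eq:cup} gives $e_i\cdot A\bar e_j=w_i\bar e_j$. In terms of matrices of size $b-1$, this says
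\[
A_i^{t}\,I_i=w_i\,\mathrm{Id}.
\]
So the alternating form $I_i$ is nondegenerate, $b-1$ is even, and $\det A_i=w_i^{\,b-1}/\det I_i\neq0$.

Let $S$ consist of $p$, $e_i$ and the $\bar e_j$ with $j\neq i$. We list the family $(S,\delta_1S)$ by degree, with its determinants up to sign. The entry in degree $1$ comes from \eqref{eq:dual}.
\[
\begin{array}{c|cccc}
\text{degree}&0&1&2&3\\ \hline
\text{vectors}&p&\ v,\ (\bar e_j)_{j\ne i}\ &\ e_i,\ (A\bar e_j)_{j\neq i}\ &w_i[L]\\
\text{determinant}&1&w_i&\det A_i&w_i
\end{array}
\]
Thus $S$ is a half-basis for $\delta_1$, and $E^{2,\varphi}=0$. Passing from $\delta_1$ to $\delta$ only replaces $v$ by $v+r[L]$, which changes neither the even nor the odd determinant. Hence $(H,\delta)$ is acyclic, with torsion $\det A_i/w_i^2=w_i^{\,b-3}/\det I_i$.

(b) By \eqref{eq:dual} we have $v=0$. So $(H,\delta)$ is the direct sum of
\[
H_1\xrightarrow{\ A\ }H_2\qquad\text{and}\qquad H_0\xrightarrow{\ r\ }H_3 .
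\]
As it is acyclic, $A$ is invertible and $r\ne0$. The page $E^{2,\varphi}$ is the second summand, and $E^{3,\varphi}=0$. The half-basis $(p,\bar e_1,\dots,\bar e_b)$ gives $\tau(H,\delta)=\det A/r$.

The invertible matrix $A$ is alternating by \eqref{eq:skew}, so $b$ is even. Identity \eqref{eq:cup} reads $x\cdot Ay=0$, and $A$ is onto, so $I=0$. Identity \eqref{eq:quantum} reads
\[
Q=-rA^{-1},
\]
so $Q$ is symplectic and $\det Q\det A=r^b$. Finally, $A$ and $r$ are differentials of $E^{*,\varphi}$, and by (F1) any minimal complex can be compared with any pearl complex. Therefore $A$ and $r$, and with them $Q$, are independent of all auxiliary choices.
\end{proof}

\section{Invariance of torsion}\label{sec:torinv}

\begin{prop}\label{prop:reduction}
If $\varphi$ is narrow, then $\tau_\varphi(L,\Dcal)=T\cdot\tau(H,\delta)$ for every generic $\Dcal$. In particular, $\tau_\varphi(L,\Dcal)$ does not depend on $\Dcal$.
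\end{prop}

\begin{proof}
Put the integral Morse complex of $f$ in Smith normal form. This gives a $\Z$-basis $c=(h_k,u_l,u'_l)$, each vector lying in a single degree, with
\[
d_Mh_k=0,\qquad d_Mu_l=a_lu'_l,\qquad a_l\in\Z_{>0}.
\]
We may assume that the classes $[h_k]$ form the preferred basis of $H$. The product of the $a_l$ with $u_l'$ of degree $m$ is $|\tor H_m(L;\Z)|$, so each $a_l$ is invertible in $\F$. Since $c$ is a $\Z$-basis, $[c/\Crit f]=1$.

Over $\F$ the Morse boundaries are spanned by the $u'_l$. By (F1),
\begin{align*}
\psi[h_k]&=h_k+(\text{a combination of the $u'_l$ of the same degree})+(\text{higher degree}),\\
du_l&=a_lu'_l+(\text{higher degree}).
\end{align*}
Order $c$ by degree, with the $u'_l$ last in each degree. The family $c'=(\psi[h_k],u_l,du_l)$ is then obtained from $c$ by a triangular matrix with diagonal entries $1$, $1$, $a_l$. So $c'$ is a basis of $\Ccal^\varphi(\Dcal)$, and $[c'/c]=T$.

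Let $S$ be a half-basis of $(H,\delta)$, and put $\tilde S=(\psi S,u_l)$. Since $d\psi=\psi\delta$, the family $(\tilde S,d\tilde S)$ consists of $\psi(S,\delta S)$, the $u_l$ and the $du_l$. It is therefore a basis, and $[(\tilde S,d\tilde S)/c']=\tau(H,\delta)$. Hence
\[
\tau_\varphi(L,\Dcal)=[(\tilde S,d\tilde S)/c']\,[c'/c]\,[c/\Crit f]=\tau(H,\delta)\cdot T .
\]
The same complex $(H,\delta)$ serves for all $\Dcal$, which proves invariance.
\end{proof}

\begin{rem}
The proof uses neither $\dim L=3$ nor $N_L=2$. Minimal complexes exist in general, with $\delta$ and $\psi$ having further components of higher degree. So the torsion is invariant for every narrow character of a closed, oriented, spin, monotone Lagrangian, provided the characteristic does not divide $|\tor H_*(L;\Z)|$. In \cite{Ch1} this is proved under the assumption $E^{2,\varphi}=0$.
\end{rem}

\section{The superpotential and the proof of Theorem \ref{thm:main}}\label{sec:superpotential}

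Now take $\F=\C$ and let $\varphi$ range over $(\C^\times)^b$. The last fact we need is \cite[Proposition 3.3.1]{BC2}.
\begin{itemize}
\item[(F3)] For every $\varphi=(z_1,\dots,z_b)$, one has $\delta_1e_i=z_i\frac{\partial\SP}{\partial z_i}(\varphi)\,[L]$.
\end{itemize}
Thus $w_i=z_i\frac{\partial\SP}{\partial z_i}(\varphi)$, and $w=0$ exactly at the critical points of $\SP$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:minimal}, the given narrow representation falls under (a) if $b$ is odd, and under (b) if $b$ is even. Together with Proposition \ref{prop:reduction}, this proves all the assertions about $E^{*,\varphi}$, $I$, $A_\varphi$, $Q_\varphi$ and $\tau_\varphi(L)$. For the formula in (2), note that $(\det A/r)^b=(\det A)^{b-1}/\det Q$. It remains to consider the other representations.

Let $b$ be even. By Theorem \ref{thm:minimal}(a), no representation has $w\neq0$. So all partial derivatives of $\SP$ vanish identically, and $\SP$ is constant. If $b>0$, the Hessian determinant is zero, hence so is $\Delta$. If $b=0$, the only representation is narrow and $\Wcal_1$ is empty.

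Let $b\geq3$ be odd, and fix $i$ with $I_i$ symplectic. We claim that a class $x'\in H_2$ with $H_2\cdot x'=0$ is zero. Indeed, nondegeneracy of $I_i$ forces $x'\in\langle e_i\rangle$, while $H_2\cdot e_i\ne0$ because $H_2/\langle e_i\rangle\neq0$. Now consider any critical point of $\SP$. There $w=0$, so $v=0$ by \eqref{eq:dual}. Then \eqref{eq:cup} and the claim give $A=0$, and \eqref{eq:quantum} gives $r=0$. So $\delta=0$ and the representation is wide. Every non-critical point is narrow by Theorem \ref{thm:minimal}(a). Hence $\Wcal_1=\Crit\SP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have $H_2=H_2(L_1;\C)\oplus H_2(L_2;\C)$, and the product of the two summands is zero. Write $e_i=x_1+x_2$ accordingly. The kernel of $I(e_i,\cdot,\cdot)$ contains $x_k$, and it contains all of $H_2(L_k;\C)$ if $x_k=0$. For $i$ as in Theorem \ref{thm:main} this kernel is a line, so one of the summands vanishes.
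\end{proof}

\end{document}
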